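# Exact Joint Reduced Models for the Laminar and Chaotic Attractors of Area-Contracting Shear Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaszás & Haller (2025) fitted a three-dimensional model, with a two-dimensional Poincaré map, to the laminar and chaotic dynamics of plane Couette flow. Their model presupposes a global attracting invariant manifold. We prove that no such manifold is needed, and that both dimensions can be lowered by one, if the Poincaré map contracts areas. Every smooth area-contracting map of a convex trapping region in a Hilbert space has an exact Lipschitz model on a one-dimensional tree. The model recovers almost every chaotic trajectory up to an exponentially decaying error, and it has the correct Lyapunov exponent, entropy and correlations. Its suspension represents the laminar state, the edge state and the chaotic attractor together. The hypotheses are not verified here for a specific Reynolds number.

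## 1. Introduction

In subcritical shear flows, laminar motion remains stable after chaotic motion has appeared (Avila et al. 2023). The two regimes are separated by the edge of chaos (Skufca et al. 2006), which in small cells is the stable manifold of an edge state. A reduced model of such a flow should represent all three objects.

Data-driven models usually seek a low-dimensional invariant manifold, either with neural networks (Linot & Graham 2023) or as a spectral submanifold, or SSM (Haller & Ponsioen 2016). Kaszás & Haller (2025) obtained a joint model of plane Couette flow from a three-dimensional SSM of the edge state. The existence theory for SSMs, however, is local (Buza 2024). A normally attracting manifold through a whole chaotic attractor requires a uniform gap in contraction rates, together with the absence of strong stable connections (Bonatti & Crovisier 2016). Neither is known for Couette flow.

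Simulations suggest that even fewer variables may suffice. Nearly one-dimensional return maps occur in the Kuramoto–Sivashinsky equation (Christiansen et al. 1997), in plane Couette flow (Kreilos & Eckhardt 2012) and in Taylor–Couette flow (Wang et al. 2024, 2026). These maps are approximate, and they typically have several branches.

Exact one-dimensional reductions go back to Williams (1967), who treated uniformly hyperbolic attractors. The closest result to ours is due to Crovisier & Pujals (2018). They showed that a dissipative diffeomorphism of the disc has a continuous model on a tree, *assuming* that its typical stable manifolds separate the disc. Their model preserves the entropy of every non-atomic ergodic measure. Boroński & Štimac (2023) showed that densely branching trees are needed for certain Hénon attractors. In infinite dimensions, the theory of Lu et al. (2013) treats small perturbations of one-dimensional maps.

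In this paper, we obtain a tree model in any dimension, finite or infinite, from area contraction alone. We need no spectral gap, separation hypothesis, invertibility or closeness to a one-dimensional map. As in Crovisier & Pujals (2018), we collapse stable manifolds, but we prove the required separation instead of assuming it. Our model is also Lipschitz and preserves Lyapunov exponents. Its accuracy is established for Lebesgue-typical trajectories, rather than for all invariant measures.

## 2. Setup

Plane Couette flow satisfies

$$\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u=-\nabla p+\mathrm{Re}^{-1}\Delta\mathbf u,\qquad \nabla\cdot\mathbf u=0,$$

with $\mathbf u=(\pm1,0,0)$ at $y=\pm1$ and periodicity in $x$ and $z$. Kaszás & Haller (2025) use the periods $2\pi$ and $\pi$, shift-reflect symmetry, and $\mathrm{Re}=187.8$. Near a compact invariant set of strong solutions, the flow map on $H^1$ is smooth and compact at positive times (Henry 1981). The same then holds for the return map $P$ to a transverse section.

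### 2.1. Area-contracting return maps

We make two assumptions, in any convenient smooth coordinates on the section.

**(H1)** The domain $\mathcal D$ is a bounded, open, convex subset of a separable Hilbert space. The map $P:\mathcal D\to\mathcal D$ is $C^2$, and its first two derivatives are bounded by $L\ge1$. The closure of $P(\mathcal D)$ is a compact subset of $\mathcal D$.

**(H2)** There are $C_0>0$ and $b\in(0,1)$ such that, for all $u\in\mathcal D$, all $k\ge0$ and all vectors $v,w$,

$$|DP^k(u)v\wedge DP^k(u)w|\le C_0b^k\,|v\wedge w|.$$

By the uniform subadditive ergodic theorem (Schreiber 1998), (H2) holds if the three leading Lyapunov exponents of the flow have a negative sum for every ergodic measure passing through $\mathcal D$. It also holds near an attractor that lies on a normally attracting three-dimensional SSM whose two-dimensional Poincaré map contracts areas.

The converse fails. For $x\in\mathbb R$ and $w\in\mathbb C$, consider

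$$P(x,w)=\big(1-ax^2,\ \delta(e^{i\omega}w+x)\big),\qquad |x|<1+\delta,\quad |w|<1,$$

with $1<a<2$, $\sin\omega\ne0$ and $\delta>0$ small. This map satisfies (H1) and (H2). It has a saddle with the complex stable multipliers $\delta e^{\pm i\omega}$, so no invariant plane contains the saddle's unstable direction. Hence no invariant $C^1$ surface contains the maximal attractor. The obstruction persists under small perturbations.

## 3. Results

A *real tree* is a geodesic metric space in which any two points are joined by exactly one arc. A *sink* is a periodic orbit whose multipliers all lie strictly inside the unit circle.

**Theorem 1.** *Assume (H1) and (H2). There are a real tree $(\mathcal T,d)$, a $1$-Lipschitz surjection $\pi:\mathcal D\to\mathcal T$ and an $L$-Lipschitz map $g:\mathcal T\to\mathcal T$ such that*

$$\pi\circ P=g\circ\pi\quad\text{on all of }\mathcal D,$$

*with the following properties.*

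*(i) Each sink of $P$ projects to an attracting cycle of $g$ with the same period. A state lies in the basin of the sink exactly when its projection lies in the basin of the cycle.*

*(ii) Let $\gamma:[0,1]\to\mathcal D$ be any $C^1$ curve, and put $y_s=\pi(\gamma(s))$. For almost every $s$ at which*

$$\lambda(s)=\lim_{k\to\infty}\tfrac1k\log|(P^k\circ\gamma)'(s)|$$

*exists and is non-negative, we have*

$$\operatorname{diam}P^k\big(\pi^{-1}(y_s)\big)=O(b^{k/2}),\tag{3.1}$$

$$\liminf_{t\to s}\frac{d(y_t,y_s)}{|t-s|}>0,\qquad \lim_{j\to\infty}\frac1j\log\limsup_{t\to s}\frac{d(g^jy_t,g^jy_s)}{d(y_t,y_s)}=\lambda(s).\tag{3.2}$$

Thus the reduced coordinate determines a typical chaotic trajectory up to a decaying transient, and the model has the true Lyapunov exponent.

We first build $\mathcal T$ from a class of scalar observables. We then show that this class is rich enough to give (ii).

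### 3.1. Construction of the tree

Two states belong to the same *class* if $|P^ku-P^kv|=O(b^{k/2})$, or if they lie in the basin of the same sink. This is an equivalence relation, and $u,v$ are equivalent exactly when $Pu,Pv$ are.

A Lipschitz function $\psi:\mathcal D\to\mathbb R$ is *admissible* if:

- **(A1)** it maps each class to a countable set;
- **(A2)** all but countably many of its level sets meet only countably many classes.

If $\psi$ is admissible, so are $\psi\circ P$ and all constant multiples of $\psi$.

For each sink $O=\{o_0,\dots,o_{p-1}\}$, choose disjoint open balls $V_i$ about the $o_i$, in adapted norms and inside the basin. Choose them so that $P(V_i)\subset V'_{i+1}$, where $V_i'\subset V_i$ is a smaller concentric closed ball. Let $\varphi_O:\mathcal D\to[0,1]$ be Lipschitz, equal to $1$ on $V_0'$ and equal to $0$ outside $V_0$. We call the functions $\varphi_O\circ P^j$, $j\ge0$, *markers*. They satisfy (A2), because their non-zero levels lie in one basin.

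Let $\mathcal F$ consist of all $1$-Lipschitz multiples of admissible functions and markers. For any $\psi,\tilde\psi\in\mathcal F$,

$$(\psi,\tilde\psi)(\mathcal D)\subset\mathbb R^2\ \text{ has zero area.}\tag{3.3}$$

Indeed, if $\tilde\psi$ is admissible, then (A2) for $\psi$ and (A1) for $\tilde\psi$ show that all but countably many vertical slices of this set are countable. Fubini's theorem then gives (3.3). Two distinct markers never take values in $(0,1)$ at the same point, so their joint image lies in finitely many lines.

Since $\mathcal D$ is separable, there is a sequence $\psi_i\in\mathcal F$ for which the map $F(u)=(\psi_i(u)-\psi_i(u_0))_i\in\ell^\infty$ satisfies

$$\|F(u)-F(v)\|=\sup_{\psi\in\mathcal F}|\psi(u)-\psi(v)|.$$

The set $F(\mathcal D)$ is purely $2$-unrectifiable: every Lipschitz map $\varrho$ from a planar Borel set into it has an image of zero two-dimensional Hausdorff measure. To see this, note that (3.3) forces the gradients of the coordinates $\varrho_i$ to be parallel almost everywhere. The metric derivative $v\mapsto\sup_i|\nabla\varrho_i\cdot v|$ is therefore degenerate, and the area formula applies (Kirchheim 1994; Ambrosio & Kirchheim 2000).

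We now use Theorem 5 of Wenger & Young (2014), in the form given by its proof. Let $F$ be a Lipschitz map from a quasiconvex, Lipschitz simply connected space to a purely $2$-unrectifiable space, and set

$$d(u,v)=\inf\{\operatorname{length}(F\circ\alpha):\ \alpha\text{ a Lipschitz path from }u\text{ to }v\}.$$

Then identifying points at distance zero produces a real tree.

Let $\mathcal T$ be this tree, and let $\pi$ be the quotient map. Straight segments give $d(u,v)\le|u-v|$. Since $\mathcal F$ is invariant under $\psi\mapsto L^{-1}\psi\circ P$, we also have $d(Pu,Pv)\le L\,d(u,v)$. Hence $g(\pi u)=\pi(Pu)$ is well defined and $L$-Lipschitz.

*Proof of Theorem 1(i).* Every function in $\mathcal F$ is constant on each connected set $V_i'$, so $\pi(V'_i)=\{\pi(o_i)\}$. The markers descend to continuous functions on $\mathcal T$, and they distinguish the points $\pi(o_i)$. The set $\{\varphi_O>0\}\subset\mathcal T$ is an open neighbourhood of $\pi(o_0)$, and $g$ maps it to the single point $\pi(o_1)$. The cycle is therefore attracting. An orbit of $P$ or $g$ lies in the corresponding basin exactly when $\varphi_O$ becomes positive along it. ∎

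### 3.2. Stable leaves

We need a quantitative stable manifold lemma in the spirit of Pesin theory (cf. Ruelle 1982). Our trajectories need not be typical for any invariant measure, so we prove it directly.

Write $\gamma_k=P^k\circ\gamma$ and $\tau_k=|\gamma_k'|$. Fix $\varepsilon>0$ with $be^{20\varepsilon}<1$, and fix $\bar\lambda\ge0$ and $M\ge1$. Let $G$ be the closed set of parameters $s$ for which $\gamma(s)$ lies in no basin of a sink and

$$M^{-1}e^{(\bar\lambda-\varepsilon)k}\le\tau_k(s)\le Me^{(\bar\lambda+\varepsilon)k}\qquad(k\ge0).$$

For each $\varepsilon$, countably many such sets cover all parameters with $\lambda(s)\ge0$.

For a small constant $c\in(0,1)$, put

$$r_k=ce^{-10\varepsilon k},\qquad h_n=\frac{r_n^2}{10Me^{(\bar\lambda+\varepsilon)n}}.$$

Let $I\subset[0,1]$ be a closed interval of length at most $h_n$ containing a point $s_0\in G$. Let $B$ be the open ball of radius $r_n^2/2$ about $z=\gamma_n(s_0)$.

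**Lemma 1.** *There are $c$ and $C$, independent of $n$ and $I$, and a function $f_s(y)$, jointly continuous on $(G\cap I)\times B$, with the following properties. Write $W_s=\{y\in B:f_s(y)=0\}$ and $K_n=Ce^{(5\varepsilon-\bar\lambda)n}$.*

*(a) We have $|\gamma_n(s)-z|\le r_n^2/8$ and $\gamma_n(s)\in W_s$. Moreover, $\sup_{y\in W_s}|P^{k-n}y-\gamma_k(s)|=O(b^{k/2})$ as $k\to\infty$.*

*(b) Each $f_s$ is $K_n/2$-Lipschitz.*

*(c) If $y\in W_t$, then $|f_s(y)-(t-s)|\le|t-s|/2$.*

*(d) Each class meets only countably many leaves $W_s$.*

*Proof.* Fix $s\in G$. Put $e_k=\gamma_k'(s)/\tau_k$, $A_{j,k}=DP^{k-j}(\gamma_j(s))$ and $A_k=A_{k,k+1}$. In this proof, constants implied by $\lesssim$ are independent of $s$, $c$ and the time indices. We repeatedly use

$$\tau_j/\tau_k\le M^2e^{2\varepsilon k}\qquad(j\le k).$$

*Step 1: linear estimates.* Decompose $A_{j,k}w=a_k\tau_ke_k+p_k$ with $p_k\perp e_k$. Since $A_{j,k}e_j=(\tau_k/\tau_j)e_k$, (H2) gives

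$$|p_k|\le C_0b^{k-j}(\tau_j/\tau_k)|w|.\tag{3.4}$$

Hence $\tau_j|a_{k+1}-a_k|\le L|p_k|\tau_j/\tau_{k+1}\lesssim b^{k-j}e^{4\varepsilon k}|w|$. Summing over $k\ge j$ and using (3.4) again, we obtain

$$\|A_{j,k}\|\lesssim e^{4\varepsilon j}\,\tau_k/\tau_j.\tag{3.5}$$

*Step 2: distortion along the curve.* Take $c$ smaller than the distance from $\gamma([0,1])\cup P(\mathcal D)$ to $\partial\mathcal D$. For $|x|\le r_k$, set

$$N_k(x)=P(\gamma_k(s)+x)-\gamma_{k+1}(s)-A_kx.$$

Extend $N_k$ to all $x$ by radial projection onto this ball. Then $|N_k(x)|\le L\min(|x|,r_k)^2$, and $N_k$ is $Lr_k$-Lipschitz. We also have

$$\sum_{j\ge0}e^{4\varepsilon j}r_j\,\tau_j/\tau_{j+1}\lesssim c.\tag{3.6}$$

Put $\Delta_j=\gamma_j(t)-\gamma_j(s)$. We claim that, for small $c$,

$$|t-s|\le c\ \text{ and }\ |\Delta_j|\le r_j\ \ (j<k)\quad\Longrightarrow\quad|\Delta_k-(t-s)\tau_ke_k|\le\tfrac14|t-s|\tau_k.\tag{3.7}$$

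Indeed,

$$\Delta_k-(t-s)\tau_ke_k=A_{0,k}\big(\Delta_0-(t-s)\gamma'(s)\big)+\sum_{j<k}A_{j+1,k}N_j(\Delta_j).$$

By (3.5) and the uniform continuity of $\gamma'$, the first term is at most $\frac18|t-s|\tau_k$ for small $c$. By induction, $|\Delta_j|\le\frac54|t-s|\tau_j$ for $j<k$. So (3.5) and (3.6) bound the sum by a constant times $c|t-s|\tau_k$. This proves (3.7).

If $|t-s|\le h_n$, induction with (3.7) gives $|\Delta_j|\le r_n^2/8$ for all $j\le n$. In particular, for $s\in G\cap I$, every point of $B$ lies within $r_n^2$ of $\gamma_n(s)$.

*Step 3: the function $f_s$.* For $y\in B$, solve the truncated recursion

$$x_n=y-\gamma_n(s),\qquad x_{k+1}=A_kx_k+N_k(x_k).$$

Write $x_k=a_k\tau_ke_k+p_k$ with $p_k\perp e_k$. Variation of constants and (3.4) give

$$|p_k|\lesssim e^{2\varepsilon k}\sum_{j=n}^kb^{k-j}r_j^2\lesssim e^{2\varepsilon k}r_k^2.$$

Moreover, $|a_{k+1}-a_k|\le L(|p_k|+r_k^2)/\tau_{k+1}$. The limit $f_s(y)=\lim a_k$ therefore exists uniformly in $(s,y)$, and so it is continuous. Summing the tail gives $\tau_k|f_s(y)-a_k|\lesssim e^{4\varepsilon k}r_k^2$. For small $c$, we conclude that

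$$|x_k-f_s(y)\tau_ke_k|\le r_k/20\qquad(k\ge n).\tag{3.8}$$

If $f_s(y)=0$, then $|x_k|\le r_k/20$. The truncation is then inactive, and $x_k=P^{k-n}y-\gamma_k(s)$.

For such $y$, suppose that $|x_k|=O(\beta^k)$ with $\beta\le e^{-10\varepsilon}$. Repeating the estimates above with $|N_k(x_k)|\le L|x_k|^2$ replaces $\beta$ by $e^{5\varepsilon}\max(b,\beta^2)$, uniformly on $W_s$. Finitely many repetitions reach $e^{5\varepsilon}b\le b^{1/2}$. Since $y=\gamma_n(s)$ gives $x_k\equiv0$, this proves (a).

For two solutions of the truncated recursion, put $\delta_k=|x_k-\tilde x_k|/\tau_k$. By (3.5),

$$\delta_k\lesssim e^{4\varepsilon n}\delta_n+\sum_{j=n}^{k-1}e^{4\varepsilon j}r_j(\tau_j/\tau_{j+1})\,\delta_j.$$

For small $c$, (3.6) gives $\sup_k\delta_k\lesssim e^{4\varepsilon n}\delta_n$. This proves (b).

*Step 4: comparison of leaves.* Let $t\ne s$ lie in $G\cap I$, and let $y\in W_t$. Let $k$ be the first time at which $|\Delta_k|>r_k/2$. Step 2 shows that $k>n$. The time $k$ is finite by (3.7), because $\tau_k/r_k\to\infty$. Also, (3.7) gives $r_k\le\frac52|t-s|\tau_k$.

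The orbit of $y$ stays within $r_j/20$ of $\gamma_j(t)$. The recursion based at $s$ is therefore untruncated up to time $k$, and $|x_k-\Delta_k|\le r_k/20$. Combining this with (3.7) and (3.8) yields

$$|f_s(y)-(t-s)|\,\tau_k\le\tfrac14|t-s|\tau_k+\tfrac1{10}r_k\le\tfrac12|t-s|\tau_k,$$

which is (c).

By (a) and the definition of $G$, basins of sinks meet no leaves. Take any other class and a point $v$ in it. If $W_t$ meets this class, then for some $k_0$,

$$|\gamma_k(t)-P^{k-n}v|\le r_k/2\qquad(k\ge k_0).$$

Two sufficiently close parameters $s,t$ with the same $k_0$ satisfy $|\Delta_k|\le r_k$ for all $k$, so they coincide by (3.7). Each $k_0$ thus contributes finitely many leaves. This proves (d). ∎

From now on $c$ is fixed. Parts (b) and (c) imply that

$$|t-s|\le K_n|y-y'|\qquad(y\in W_t,\ y'\in W_s).\tag{3.9}$$

### 3.3. Global coordinates from local leaves

A local leaf need not separate $\mathcal D$, because a path may go around its rim. We show that area contraction closes this route for almost every leaf.

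Let $X_m$ be the compact closure of $P^m(\mathcal D)$. The next lemma is the classical covering estimate of Douady & Oesterlé (1980), in the form we need.

**Lemma 2.** *There is $\theta\in(0,1)$ such that each $X_m$, $m\ge1$, has a finite cover by sets whose diameters $d_i$ satisfy $\sum d_i^2=O(\theta^m)$.*

*Proof.* Choose $k$ with $C_0b^k\le a:=1/150$. Let $E\subset\mathcal D$ have diameter $r$, and pick $u\in E$. Let $\sigma_1\ge\sigma_2$ be the leading singular values of $DP^k(u)$, and set $\eta=\max(\sigma_2,aL^{-k})$. Then $\sigma_1\eta\le a$ and $\eta^2\le a$.

If $r$ is below a uniform threshold, Taylor's theorem places $P^k(E)$ within $2\eta r$ of a segment of length $2\sigma_1r$. Hence $P^k(E)$ is a union of at most $2\sigma_1/\eta+1$ sets of diameter at most $5\eta r\le r$. Their squared diameters sum to at most $75ar^2=r^2/2$.

Start from a fine finite cover of $P(\mathcal D)$ and iterate. Intermediate values of $m$ cost a bounded factor, so $\theta=2^{-1/k}$ works. ∎

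Take $\varepsilon$ so small that $\theta e^{46\varepsilon}\le\theta^{1/2}$. For each $n$, partition $[0,1]$ into $O(1/h_n)$ intervals $I$ of length at most $h_n$. Call $s\in G\cap I$ *blocked at $(n,m)$* if $W_s\cap X_m$ meets every sphere

$$|y-z|=R,\qquad r_n^2/4\le R<r_n^2/2.$$

On the union of the leaves, consider the map that sends $y\in W_s$ to $(s,|y-z|)$. By (3.9), it sends a set of diameter $d_i$ into a rectangle of area $K_nd_i^2$. By Lemma 2, the blocked parameters in one interval have outer measure $O(K_n\theta^m/r_n^2)$. Summing over the intervals gives

$$\big|\{s\in G\text{ blocked at }(n,m)\}\big|=O\big(\theta^me^{46\varepsilon n}\big).\tag{3.10}$$

If $s$ is not blocked, there is a radius $R$ in the above range such that $f_s$ does not vanish on the compact set

$$Y_0=X_m\cap\{|y-z|=R\}.$$

**Lemma 3.** *Let such an $s$ be interior to $I$. Let $Y\subset B$ be a compact set containing $Y_0$ on which $f_s\ne0$. For small $\eta>0$, put*

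$$Z=G\cap[s-\eta,s+\eta],\qquad\Phi(y)=|\{t\in Z:f_t(y)>0\}|.$$

*Then $\Phi$ takes only the values $0$ and $|Z|$ on $Y$. Moreover, there is an admissible $K_nL^m$-Lipschitz function $\psi$ on $\mathcal D$ such that $\psi-\Phi\circ P^m$ is locally constant on $\{u:|P^mu-z|<R\}$.*

*Proof.* If $f_t$ is positive at exactly one of the points $y,y'$, then $W_t$ meets the segment between them. By (3.9), $\Phi$ is therefore $K_n$-Lipschitz. It is locally constant off the leaves $W_t$, $t\in Z$, because $Z$ is compact. By Lemma 1(c),

$$\Phi=|Z\cap(-\infty,t)|\quad\text{on }W_t.\tag{3.11}$$

For small $\eta$, all $f_t$ with $t\in Z$ have the same sign as $f_s$ at each point of $Y$. Thus $\Phi$ is locally constant near $Y$, with values $0$ or $|Z|$.

Near a point $u\in\mathcal D$, take the function $\Phi\circ P^m$ if $|P^mu-z|<R$, and take zero otherwise. The set $P^m(\mathcal D)$ meets the sphere only in $Y_0$. On sufficiently small neighbourhoods, these local functions therefore differ by locally constant functions on overlaps.

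Since $\mathcal D$ is simply connected, there is one global function $\psi$ that differs from each of them by a local constant. It is locally $K_nL^m$-Lipschitz, and hence globally so by convexity.

Countably many of these neighbourhoods cover $\mathcal D$. Off the leaves, $\Phi$ takes only countably many values. Lemma 1(d) and (3.11) then give (A1). The function (3.11) is monotone in $t$, so all but countably many of its values occur on at most one leaf. Each leaf lies in one class by Lemma 1(a), which gives (A2). ∎

*Proof of Theorem 1(ii).* Put $m_j=\lceil100\varepsilon j/|\log\theta|\rceil$. The bound (3.10) is summable along the pairs $(n,n)$ and along the pairs $(j+m_j,m_j)$. By the Borel–Cantelli lemma, almost every $s\in G$ is blocked at only finitely many of these pairs. We may also assume that $s$ is a density point of $G$ and is not an endpoint of any partition interval.

Choose an unblocked pair $(n,n)$, and let $\pi(v)=y_s$. We claim that $P^nv\in W_s$. Suppose not. Apply Lemma 3 with $Y=Y_0$, adding the point $P^nv$ to $Y$ if $|P^nv-z|<R$.

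Take any path from $\gamma(s)$ to $v$. Its image under $P^n$ starts inside the sphere of radius $R$ and stays there until it meets $Y$. Along this part of the path, $\psi$ changes by at least

$$\min\big(|Z\cap(-\infty,s)|,\ |Z\cap(s,\infty)|\big)>0.$$

Since $\psi/(K_nL^n)\in\mathcal F$, we get $d(\gamma(s),v)>0$, a contradiction. The claim and Lemma 1(a) prove (3.1).

Next take any unblocked pair $(n,m)$, and put $j=n-m$. For $t$ near $s$, the function $\psi(\gamma_j(t))$ equals $\Phi(\gamma_n(t))$ plus a constant. The latter function is Lipschitz in $t$ and equals $|Z\cap(-\infty,t)|$ for $t\in Z$. Its derivative at the density point $s$ is therefore $1$. Hence

$$\frac1{K_nL^m}\le\liminf_{t\to s}\frac{d(g^jy_t,g^jy_s)}{|t-s|}\le\limsup_{t\to s}\frac{d(g^jy_t,g^jy_s)}{|t-s|}\le\tau_j(s).$$

The case $j=0$ gives the first part of (3.2). Along the pairs $(j+m_j,m_j)$, the left side grows at an exponential rate of at least $\bar\lambda-C'\varepsilon$, where $C'$ depends only on $L$ and $\theta$. The right side grows at the rate $\lambda(s)\le\bar\lambda+\varepsilon$. Taking countably many sets $G$ and a sequence $\varepsilon\to0$ proves the second part. ∎

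### 3.4. Statistics

The natural measure of a chaotic attractor is described by a Sinai–Ruelle–Bowen (SRB) measure $\mu$. This is an ergodic measure with a positive exponent whose conditional measures on unstable manifolds are absolutely continuous (Blumenthal & Young 2017). Under (H2), these manifolds are curves.

**Corollary.** *Let $\mu$ be an SRB measure of $P$, and let $\nu=\pi_*\mu$.*

*(a) The measure $\nu$ is absolutely continuous with respect to length on $\mathcal T$, and $\mu$ is the only invariant measure that projects to it.*

*(b) The model $(g,\nu)$ has the same positive Lyapunov exponent and the same entropy as $(P,\mu)$.*

*(c) For each bounded, uniformly continuous observable $Q$ and each $\delta>0$, there is a bounded measurable function $q$ on $\mathcal T$ such that*

$$\sup_{k\ge0}\left|\int Q\cdot(Q\circ P^k)\,d\mu-\int q\cdot(q\circ g^k)\,d\nu\right|<\delta.$$

*Proof.* Applying Theorem 1(ii) to unstable curves gives (3.1) and (3.2) at $\mu$-almost every point. (The diameter in (3.1) is universally measurable, being a supremum over sections of a closed set.) This gives the exponent. Along these curves, $\pi$ has positive metric derivative almost everywhere, so the area formula gives absolute continuity.

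By (3.1), $\nu$-almost every fibre of $\pi$ consists entirely of points whose time averages converge to those of $\mu$. This proves uniqueness.

Let $q_N\circ\pi$ be the conditional expectation of $Q\circ P^N$ given $\pi$. By (3.1), $Q\circ P^N-q_N\circ\pi\to0$ in $L^2(\mu)$. The invariance of $\mu$ then gives (c), with $q=q_N$ for large $N$.

Similarly, for a finite partition $\xi$ with $\mu$-null boundaries, the conditional entropy of $P^{-N}\xi$ given $\pi$ tends to zero. Hence $h_\mu(P,\xi)\le h_\nu(g)$. Such partitions determine $h_\mu(P)$, and the reverse inequality holds for any factor. ∎

### 3.5. Joint model of the laminar state, the edge and the attractor

The laminar state and an equilibrium edge state do not lie on a transverse section. To include them, we return to the flow and assume the following bistable geometry.

**(H3)** An open, forward-invariant set $\mathcal N$ of strong solutions contains the linearly stable laminar state, the edge state and the chaotic attractor. Each trajectory in $\mathcal N$ does exactly one of three things: it laminarizes, converges to the edge state, or reaches $\mathcal D$. Trajectories in $\mathcal N$ cross $\mathcal D$ transversally and avoid its rim. After a continuous positive rescaling of the rate of time, each return to $\mathcal D$ takes one time unit.

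The last condition holds when an angle that increases around the attractor is used as the clock.

Form a two-dimensional space $\mathcal X$ from $\mathcal T\times[0,\infty]$ and an interval $J=[0,\infty]$ as follows:

1. Glue $(y,0)$ to $(g(y),1)$ for every $y\in\mathcal T$.
2. Collapse $\mathcal T\times\{\infty\}$ and $\infty\in J$ to a single point $*$. Its basic neighbourhoods are the sets on which the interval coordinate is large.

Define a semiflow on $\mathcal X$ by letting the interval coordinate decrease at unit speed. It stops at $0\in J$ and fixes $*$.

**Theorem 2.** *Under (H1)–(H3), there is a continuous map $\Pi:\mathcal N\to\mathcal X$ that carries the rescaled Navier–Stokes flow exactly to this semiflow. A state laminarizes exactly when its image lies in $J\setminus\{*\}$. It lies on the edge exactly when its image is $*$. On the chaotic side, the return map of the model is the map $g$ of Theorem 1.*

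*Proof.* Choose a small closed sublevel set $V$ of a strict Lyapunov function at the laminar state. Define $\Pi$ in three cases:

- If $u$ laminarizes, let $\Pi(u)\in J$ be its time of entry into $V$.
- If $u$ converges to the edge state, let $\Pi(u)=*$.
- Otherwise, let $v\in\mathcal D$ be its next crossing, reached after a time $\sigma>0$, and put $\Pi(u)=(\pi(v),\sigma)$.

Since $\pi P=g\pi$, the map $\Pi$ commutes with the two semiflows.

The entry time into $V$ is continuous because the Lyapunov function decreases strictly. Off $\mathcal D$, the pair $(v,\sigma)$ is continuous by transversality and the absence of rim crossings. At $u\in\mathcal D$, the two one-sided limits of $\Pi$ are $(\pi u,0)$ and $(g(\pi u),1)$, which have been identified.

Finally, an edge trajectory never meets $V$ or $\overline{\mathcal D}$. Nearby trajectories therefore avoid these sets for arbitrarily long times, which gives continuity on the edge. ∎

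## 4. Conclusions and discussion

We have shown that a shear flow satisfying (H1)–(H3) has an exact two-dimensional joint model with an exact one-dimensional return map. The corresponding models of Kaszás & Haller (2025) have dimensions three and two, and they are approximations on a manifold whose global existence is assumed. Our reduction identifies states with the same future instead of restricting the flow to a manifold. It therefore also applies when no such manifold exists, as in the example of §2.1.

The model reproduces the laminar basin and the edge exactly. It also preserves the leading Lyapunov exponent, for which the fitted SSM model gave $0.017$ against $0.009$ in direct simulation. Under our hypotheses, the several branches seen by Kreilos & Eckhardt (2012) are compatible with a single-valued one-dimensional law, provided that the state space is allowed to be a tree.

Three limitations remain.

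- We have not verified (H1)–(H3) at $\mathrm{Re}=187.8$. The thin attractor and the correlation dimension of about $1.8$ reported there support area contraction, but do not prove it.
- The construction establishes the existence of the model, whereas the SSM model has been computed explicitly. The tree may have infinitely many branch points, and approximating it from data is a separate problem.
- The accuracy statement concerns almost every trajectory with a non-negative exponent. Unstable periodic orbits project to periodic orbits of $g$, but we do not prove that this correspondence is one-to-one.
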